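\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{qst}[theorem]{Question}

\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\trv}{\mathbf{t}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ldim}{\operatorname{Ldim}}
\newcommand{\vc}{\operatorname{VC}}
\newcommand{\thr}{\operatorname{Thr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\real}[1]{^{#1\text{-real}}}

\title[$\eps$-saturation up to the VC threshold]{$\eps$-Saturation of Littlestone classes \\ up to the VC threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

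\begin{document}

\begin{abstract}
The $\eps$-saturation of a hypothesis class is its closure under weighted votes which have less than $\eps$ dissent at every point. Malliaris, Medrano Mart\'in del Campo and Moran showed that a Littlestone class of VC dimension $d$ has Littlestone saturation when $\eps$ is below about $1/(12d)$, and need not when $\eps>1/(d+1)$. We prove that the threshold is exactly $1/(d+1)$. We also show that the Littlestone dimension grows by at most a constant factor for $\eps\le 1/(12d)$, and that for large fixed $d$ and $0.9/d\le\eps\le 1/(d+4)$ its worst-case growth is exactly exponential. For stable graphs, saturation preserves stability when $\eps\le c/d$, which is optimal up to the constant.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle

\section{Introduction}

A weighted set of hypotheses which is nearly unanimous at every point can be treated as one new hypothesis. Malliaris, Medrano Mart\'in del Campo and Moran \cite{MMM} studied the class $\mch_\infty(\eps)$ obtained from $\mch$ by adding such votes repeatedly, a finitary counterpart of a saturated model. Let $\mch$ have VC dimension $d$ and Littlestone dimension $\ell$. Their main theorem says that $\mch_\infty(\eps)$ is Littlestone if $\eps<1/(Cd)$, where $C\approx 12.04$. Its proof uses closure bounds for majority votes \cite{ABMS} (sharpened in \cite{GGKM}), and loses a factor which can be exponential in $d$. They give a counterexample for $\eps>1/(d+1)$, and ask what happens in between, and what happens for graphs.

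We prove that $\mch_\infty(\eps)$ is Littlestone for every $\eps\le 1/(d+1)$, and that this range contains two different regimes. When $\eps\le 1/(12d)$, the dimension of $\mch_\infty(\eps)$ is $O(\ell)$, with an absolute constant. One might hope for a linear bound all the way to the threshold, but even a polynomial bound is false: for large $d$ and $\eps\ge 0.9/d$ the dimension can be $2^{\Omega(\ell/d)}$. Conversely, it is at most $2^{O_d(\ell)}$ whenever $\eps\le 1/(d+4)$. On the whole range $\eps\le 1/(d+1)$ we obtain the bound $2^{2^{O(\ell)}}$ for both Littlestone and threshold dimension, and for threshold dimension this order of growth is attained. In the window $1/(d+4)<\eps\le 1/(d+1)$ we do not know whether the Littlestone dimension grows singly or doubly exponentially. Theorem \ref{t:summary} collects these statements. For a stable graph we then prove that $\eps\le c/d$ suffices to keep the Littlestone dimension $O(\ell)$.

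Our tools are the good sets of stable regularity \cite{MS}, the comparison of Littlestone dimension with its dual in \cite{HL}, and laws of large numbers for Littlestone classes \cite{BPS,RST}.

\tableofcontents

\section{Notation}

\begin{itemize}
\item A class is a nonempty $\mch\subseteq\{0,1\}^X$, and we identify functions with subsets of $X$. Its dual consists of the functions $h\mapsto h(x)$, for $x\in X$.
\item $\vc(\mch)$ is the largest size of a shattered set. $\ldim(\mch)$ is the largest height of a shattered tree, that is, a complete binary tree with points at its internal nodes, each branch of which is realized in $\mch$. We write $\vc^*$ and $\ldim^*$ for the dimensions of the dual.
\item $\thr(\mch)$ is the largest $m$ for which there are $x_1,\dots,x_m\in X$ and $h_1,\dots,h_m\in\mch$ with $h_i(x_j)=1$ iff $i<j$.
\item $\mch\real{k}$ is the class of $k$-realizable functions: those which agree with some member of $\mch$ on each set of at most $k$ points.
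\item $\binom{m}{\le k}=\sum_{j\le k}\binom mj$, and $\log$ is to base $2$. The constant in $O_d(\cdot)$ depends only on $d$.
\end{itemize}

\begin{conv}
Unless stated otherwise, $0<\eps<1/2$, $\vc(\mch)\le d$, $\ldim(\mch)\le\ell$ and $\ldim^*(\mch)\le\ell^*$, where $d\le\ell$ and $\ell^*$ are positive integers.
\end{conv}

\section{Preliminaries: saturation, rank, experts}

\begin{defn}[\cite{MMM}]
A function $f$ is an \emph{$\eps$-majority} of $\mch$ if some finitely supported probability measure $\gamma$ on $\mch$ satisfies $\gamma\{h:h(x)\ne f(x)\}<\eps$ for every $x\in X$. Let $\mch_0=\mch$, let $\mch_{m+1}$ be the set of $\eps$-majorities of $\mch_m$, and let $\mch_\infty(\eps)=\bigcup_m\mch_m$. The \emph{stage} of $f\in\mch_\infty(\eps)$ is the least $m$ with $f\in\mch_m$.
\end{defn}

The inequality is strict, as in \cite{MMM}. So a union bound and induction on the stage give:

\begin{fact}[\cite{MMM}] \label{f:real}
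If $k\eps\le 1$ then $\mch_\infty(\eps)\subseteq\mch\real{k}$. If $k>d$ then $\vc(\mch\real{k})\le d$.
\end{fact}

\begin{fact} \label{f:standard}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Sauer--Shelah, Assouad; see \cite{Mat02}.)} $\mch$ has at most $\binom m{\le d}\le(m+1)^d$ traces on $m$ points, and $\binom m{\le d}\le(em/d)^d$ for $m\ge d$. Also $\vc^*(\mch)<2^{d+1}$.
\item \textup{(Haussler \cite{Hau}.)} For any probability measure on a finite $X$, a subset of $\mch$ whose members pairwise differ on measure $>\eta$ has size at most $e(d+1)(2e/\eta)^d$.
\item \textup{(Hatami--Lalov \cite[Theorem 1.1]{HL}.)} $\ldim(\mch)\le\frac32\cdot 9^{\ldim^*(\mch)}$. By duality we may take $\ell^*=2\cdot 9^{\ell}$. Also, by binary search, $\thr(\mch)<2^{\ell^*+1}$.
\item \textup{(Ben-David--P\'al--Shalev-Shwartz \cite{BPS}.)} For each $T$ there are at most $\binom T{\le\ell}$ \emph{experts}, maps from finite sequences of points to $\{0,1\}$, such that for all $h\in\mch$ and $x_1,\dots,x_T$, one expert maps $(x_1,\dots,x_t)$ to $h(x_t)$ for every $t\le T$. In particular $\mch$ realizes at most $\binom T{\le\ell}$ branches of a tree of height $T$.
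\end{enumerate}
\end{fact}

The \emph{rank} $\rk(A)$ of $A\subseteq X$, relative to a class, is the dual Littlestone dimension of the restriction of the class to $A$, with $\rk(\emptyset)=-1$. It is monotone in $A$. If $0\le\rk(A)<\infty$ and $h$ is in the class, then $A\cap h$ or $A\setminus h$ has smaller rank than $A$, since otherwise two trees could be joined under $h$.

\begin{fact}[Uniform martingale law] \label{f:lln}
Let $\mch$ be finite and $M\ge\ell$. Let $(z_j,z_j')_{j=1}^M$ be random pairs of points on a finite probability space, adapted to a filtration $(\mathcal A_j)$. Let $\Delta_j(h)$ be the indicator of $h(z_j)\ne h(z_j')$. Then
\[ \Ex\max_{h\in\mch}\sum_j\big(\Delta_j(h)-\Ex[\Delta_j(h)\mid\mathcal A_{j-1}]\big)\le R:=2\sqrt{2M\ell\ln(2eM/\ell)}. \]
\end{fact}

\begin{proof}
By \cite[Theorem 2]{RST}, the left side is at most twice the supremum of $\Ex\max_h\sum_j\xi_j\Delta_j(h)$, where the $\xi_j$ are independent uniform signs and the $j$-th pair is any function of $\xi_1,\dots,\xi_{j-1}$. By \ref{f:standard}(d), this maximum is bounded by the maximum of $P=\binom{2M}{\le\ell}$ martingales with increments in $[-1,1]$. The latter has expectation at most $\sqrt{2M\ln P}$.
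\end{proof}

\section{A linear bound for small $\eps$}

By Fact \ref{f:real}, the next theorem applies to $\mcg=\mch_\infty(\eps)$ whenever $\eps\le 1/(12d)$. The statements about duals will be needed for graphs.

\begin{theorem} \label{t:linear}
There is an absolute integer constant $C_0$ such that every $\mcg\subseteq\mch\real{12d}$ satisfies $\ldim(\mcg)\le C_0\ell$, $\ldim^*(\mcg)\le C_0\ell^*$, and $\vc^*(\mcg)\le C_0\max\{1,\vc^*(\mch)\}$.
\end{theorem}

As in \cite{MMM}, the first step is an $\eps$-net argument. We carry out the double sampling to get an explicit constant.

\begin{claim} \label{c:net}
If $f\in\mch\real{12d}$ and $\mu$ is a finitely supported probability measure on $X$, then some $h\in\mch$ has $\mu\{h\ne f\}<11/24$.
\end{claim}

\begin{proof}
Suppose not, and draw $36d$ points independently from $\mu$. For each set $A$ of $12d$ draws choose $h_A\in\mch$ which agrees with $f$ on these draws and depends only on them. Its number of errors on the other $24d$ draws is binomial with mean at least the integer $11d$, so it is at least $11d$ with probability at least $1/2$. Fix a sample for which this happens for at least half of the sets $A$.

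There are at most $(36e)^d$ error sets on the sample. The fraction of sets $A$ which avoid a given error set of size at least $11d$ is at most
\[ \prod_{0\le i<11d}\frac{24d-i}{36d-i}\le\Big(\frac{19}{31}\Big)^{11d}, \]
because the logarithm of the factor is concave and decreasing in $i$, and the mean of $i$ is at least $5d$. Hence $1/2\le(36e\,(19/31)^{11})^d<0.45^d$, which is false.
\end{proof}

The second step counts branches with experts, in the manner of \cite{GGKM}.

\begin{proof}[Proof of Theorem \ref{t:linear}]
Let $\mcg$ shatter a tree of height $T$. By Claim \ref{c:net}, every branch is followed by some $h\in\mch$, hence by some expert, with at most $11T/24$ errors. On a uniformly random branch the errors of a fixed expert are independent fair bits. So Hoeffding's inequality gives, with room to spare,
\begin{equation} \label{e:count}
\frac1{23}\le\binom T{\le u}e^{-T/1152}
\end{equation}
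for $u=\ell$. For $u\ge1$, \eqref{e:count} implies $T\le C_0u$.

Now let the dual of $\mcg$ shatter a tree of height $T$, with functions $f_v$ at the nodes and points at the leaves. Replace $f_v$ by some $h_v\in\mch$ which agrees with it on at least $13/24$ of the leaves below $v$. The point at a random leaf then follows its own branch with at most $11T/24$ errors in expectation. By Markov's inequality it makes at most $23T/48$ errors with probability at least $1/23$. The experts for the dual of $\mch$ give \eqref{e:count} with $u=\ell^*$.

For $\vc^*$, take $T$ functions shattered by $2^T$ points, and approximate each function under the uniform measure on all these points. The same calculation applies, with \ref{f:standard}(a) in place of experts.
\end{proof}

\section{The whole range $\eps\le 1/(d+1)$}

When only $d+1$ points can be realized at a time, Claim \ref{c:net} is not available. We work with the dual dimension instead.

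\begin{theorem} \label{t:dual}
$\ldim^*(\mch\real{(d+1)})\le 50d\ell^*$.
\end{theorem}

In this section $k=d+1$ and $\mcf=\mch\real{k}$. Following \cite{MS}, call a finite nonempty $B\subseteq X$ \emph{$\delta$-good} for a class if each member is constant on $B$ outside at most $\delta|B|$ points. The point of the next claim is that two functions in $\mcf$ which behave alike on a good set cannot differ much there, or $\mch$ would shatter $k$ points of their difference.

\begin{claim} \label{c:good}
If $B$ is $\delta$-good for $\mch$, where $0<\delta<1/2$, then some $B'\subseteq B$ with $|B'|\ge 2^{-k-2}|B|$ is $k2^{2k+3}\delta$-good for $\mcf$.
\end{claim}

\begin{proof}
Call $h\in\mch$ \emph{small} if $|B\cap h|\le\delta|B|$, and \emph{large} otherwise. For $f\in\mcf$, let $a(f)\in\{-1,0,\dots,k\}$ be the largest number such that every subset of $B\cap f$ of size at most $a(f)$ lies in a small hypothesis. If $a(f)<k$, some subset of $B\cap f$ of size $a(f)+1$ lies in no small hypothesis. Since $f$ is $k$-realizable, it follows that every subset of $B\setminus f$ of size at most $k-a(f)-1$ is disjoint from some large hypothesis.

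Suppose $a(f)=a(f')$, and let $D=B\cap(f\setminus f')$. We show that $|D|\le k2^k\delta|B|$. If not, draw $y_1,\dots,y_k$ independently and uniformly from $D$, and let $I\subseteq\{1,\dots,k\}$. If $|I|\le a(f)$, choose a small $h$ containing the $y_i$ with $i\in I$, depending only on these. If $|I|>a(f')$, choose a large $h$ avoiding the $y_i$ with $i\notin I$, depending only on these. In either case $h$ disagrees with the pattern $I$ at each remaining $y_i$ with probability less than $1/(k2^k)$. So with positive probability all $2^k$ patterns are realized, contradicting $\vc(\mch)<k$.

Choose one function for each value of $a$ which occurs. These cut $B$ into at most $2^{k+2}$ atoms; let $B'$ be the largest. Every $f\in\mcf$ differs from its representative on at most $2k2^k\delta|B|\le k2^{2k+3}\delta|B'|$ points of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Put $s=2k+8$ and $\delta=1/(ks2^{2k+4})$. Let the dual of $\mcf$ shatter a tree of height $T$, with functions $f_u$ at the nodes and distinct points at the leaves. Choose a node $v$, of depth $|v|$, and a nonempty set $B$ of leaves below it, to maximize
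\[ |B|\,\delta^{\rk(B)}\,2^{|v|/2}, \]
where rank is relative to $\mch$. Then $B$ is $\delta$-good for $\mch$: if some $h$ cut it into two parts of size $>\delta|B|$, a part of smaller rank would give a larger value. Take $B'$ from Claim \ref{c:good}; it is $1/(2s)$-good for $\mcf$.

Suppose $|v|+s\le T$. Descend $s$ steps from $v$, leaving each node $u$ in the direction of the majority value of $f_u$ on $B'$. At least half of $B'$ lies below the node reached. This multiplies the value by at least $2^{-k-3}2^{s/2}=2$, a contradiction. Therefore $|B|\le 2^s$, and comparison with the root gives $2^T\delta^{\ell^*}\le 2^{s+T/2}$. As $ks\le 2^{2k+1}$, we get $T\le 4k+16+(8k+10)\ell^*\le 50d\ell^*$.
\end{proof}

Together with Facts \ref{f:real} and \ref{f:standard}(c), this gives:

\begin{cor} \label{c:range}
If $\eps\le 1/(d+1)$ then $\mch_\infty(\eps)$ is Littlestone. Its Littlestone and threshold dimensions are at most $2^{O(d\ell^*)}\le 2^{2^{O(\ell)}}$.
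\end{cor}

\section{A single exponential for $\eps\le 1/(d+4)$}

So far we have used only realizability. We now use the stages of the saturation to save an exponential.

\begin{theorem} \label{t:exp}
If $\eps\le 1/(d+4)$ then $\ldim(\mch_\infty(\eps))\le 2^{O_d(\ell)}$.
\end{theorem}

From a very tall shattered tree we will extract a sequence of pairs $(p_j,q_j)$. Here $p_j$ is a point on a random branch, and $q_j$ describes the typical behavior of the corresponding point on nearby branches. One function in the saturation separates all of the pairs, while each member of $\mch$ separates few. This will force the saturation to shatter $d+1$ points.

\begin{conv}
Restricting to the points of a shattered tree preserves $\eps$-majorities, so we may assume that $X$ is finite. In this section $\eps\le 1/(d+4)$, $\mcf=\mch_\infty(\eps)$, $n=d+1$, and $0<\delta\le 2^{-\ell}/(4d+16)$ is to be chosen. Rank is relative to $\mcf$. By Theorem \ref{t:dual}, all ranks are at most $L:=100d\cdot 9^\ell$.
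\end{conv}

A \emph{virtual point} is a map $c:\mcf\to\{0,1\}$, whose value at $g$ we write as $g(c)$. Points of $X$ are regarded as virtual points. A random point $x\in X$ \emph{approximates} $c$ if $\Pr[g(x)\ne g(c)]\le\delta$ for each $g\in\mcf$. Let $X^+$ be the set of virtual points which are approximated by some random point.

\begin{claim} \label{c:virtual}
On the domain $X^+$ we still have $\vc(\mcf)\le d$ and $\ldim(\mch)\le\ell$. Each $g\in\mcf\setminus\mch$ is, on $X^+$, a $1/(n+\frac52)$-majority of functions of smaller stage.
\end{claim}

\begin{proof}
Since $2^{\ell+1}\delta<1$, given $2^{\ell+1}$ functions we can replace any $c\in X^+$ by a point of $X$ at which they take the same values. This proves the first sentence. If $\gamma$ represents $g$ and $x$ approximates $c$, then
\[ (1-2\delta)\,\gamma\{h:h(c)\ne g(c)\}\le\Ex\,\gamma\{h:h(x)\ne g(x)\}<\eps, \]
and $\eps/(1-2\delta)\le 1/(d+\frac72)$.
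\end{proof}

The next claim is the combinatorial core, and is the reason for the number $d+4$.

\begin{claim} \label{c:core}
There is $N=N(d)$ with the following property. Let $p_i,q_i\in X^+$ for $1\le i\le N$, and call $i$ \emph{open} for $g$ if $g(p_i)=1$ and $g(q_i)=0$. Suppose that all indices are open for some $f\in\mcf$, and that at most $d$ are open for each $h\in\mch$. Then for every $\sigma\in\{0,1\}^n$ there are $g\in\mcf$, $i_1<\dots<i_n$ and $0\le a\le n$ with
\[ \big(g(p_{i_1}),\dots,g(p_{i_a}),\,g(q_{i_{a+1}}),\dots,g(q_{i_n})\big)=\sigma. \]
\end{claim}

\begin{proof}
Let $N_0=n$, $N_j=(2j+5)N_{j-1}$ and $N=N_n$. A \emph{$j$-frame} consists of $g\in\mcf$, a factorization $\sigma=\alpha\mu\beta$ with $|\mu|=j$, and index sets $J<B<J'$, such that $g$ spells $\alpha$ on $(p_i)_{i\in J}$, $g$ spells $\beta$ on $(q_i)_{i\in J'}$, and $B$ consists of $N_j$ indices open for $g$. The function $f$ gives an $n$-frame. Take a frame with $j$ minimal. If $j=0$ we are done, so assume $j>0$ and put $m=N_{j-1}$.

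The word $\mu$ begins with $0$ and ends with $1$, since otherwise the first or last index of $B$ could be used to shorten it. For the same reason, if $g'\in\mcf$ agrees with $g$ at the $n-j$ points spelling $\alpha$ and $\beta$, and $i\in B$, then:
\begin{enumerate}
\item if $g'(p_i)=0$, fewer than $m$ later indices of $B$ are open for $g'$;
\item if $g'(q_i)=1$, fewer than $m$ earlier indices of $B$ are open for $g'$.
\end{enumerate}

Split $B$ into $B_q<B_0<B_p$, of sizes $jm$, $5m$, $jm$. Split each of $B_q$ and $B_p$ into $j$ consecutive blocks of size $m$. For $1\le u\le j$, if $\mu_u=0$ mark one point $q_i$ in the $u$-th block of $B_q$, and if $\mu_u=1$ mark one point $p_i$ in the $u$-th block of $B_p$. Also mark the points spelling $\alpha$ and $\beta$, for a total of $n$ marks.

Let $g_1$ have least stage among the functions which agree with $g$ at the marked points and for which all of $B_0$ is open. As $5m>d$, $g_1\notin\mch$. Give each marked point weight $1$, and each of the $10m$ points indexed by $B_0$ weight $1/(4m)$. The total is $n+\frac52$, so by Claim \ref{c:virtual} some $g_2$ of smaller stage differs from $g_1$ on weight less than $1$. Thus $g_2$ agrees with $g$ at the marked points, and more than $m$ indices of $B_0$ are open for $g_2$. By the choice of $g_1$, some $i\in B_0$ is not open for $g_2$.

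Suppose $g_2(p_i)=0$. By (1), each block of $B_p$ contains an index $i'$ which is not open for $g_2$. By (2), $g_2(q_{i'})=0$, and hence $g_2(p_{i'})=0$. Using these points and the marked ones, $g_2$ spells $\mu$ on the $p$'s of $B_p$, which finishes the proof. If instead $g_2(q_i)=1$, the symmetric argument shows that $g_2$ spells $\mu$ on the $q$'s of $B_q$.
\end{proof}

We turn to finding the pairs. The first step produces pairs which are all separated by one function, although any function named in advance rarely separates them. The use of packing to find rarely separated pairs comes from \cite{CW}. For a sequence $\rho$, write $\rho|s$ for its first $s$ terms.

\begin{claim} \label{c:twins}
Let $S\ge1$ and $0<\eta<1/2$. There is $U=O_d(\log(1/\eta))$ such that if $\ldim(\mcf)\ge S^2U$, then there is a probability measure $\pi_0$ on sequences $\rho=((x_t^0,x_t^1))_{t=1}^S$ of pairs of points with these properties:
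\begin{enumerate}[label=(\alph*)]
\item for each $\rho$ in its support, some $f\in\mcf$ has $f(x_t^i)=i$ for all $t$ and $i$;
\item for all $g\in\mcf$ and $t$, given $\rho|(t-1)$ the probability of $g(x_t^0)\ne g(x_t^1)$ is at most $\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $D=2^{d+1}$, $Q=e(D+1)(2e/\eta)^D$ and $U=\lceil d\log(Q+1)\rceil+1$. Fix a shattered tree of height $S^2U$, and identify each leaf with a function realizing its branch. A \emph{position of grade $t$} is a node $v$ of depth at most $t^2U$, together with a set $A$ containing at least a $2^{-tU}$ fraction of the leaves below $v$. Given such a position with $t<S$, call $(x^0,x^1)$ \emph{allowed} if there is a position $(v',A')$ of grade $t+1$ with $A'\subseteq A$ and $f(x^i)=i$ for all $f\in A'$ and both $i$.

Let $\nu$ be any probability measure on $\mcf$. We find an allowed pair which $g\sim\nu$ separates with probability at most $\eta$. Apply \ref{f:standard}(b) to the dual class. It gives a map $r:X\to X$, with at most $Q$ values, such that $\nu\{g:g(x)\ne g(r(x))\}\le\eta$ for all $x$. Some $A_1\subseteq A$, containing at least a $2\cdot2^{-(t+1)U}$ fraction of the leaves below $v$, has a single trace $\tau$ on the range of $r$. Descend $(t+1)U$ steps from $v$, leaving a node labeled $x$ in the direction $\tau(r(x))$. Only a $2^{-(t+1)U}$ fraction of the leaves below $v$ lie below the end of this path. So for some node on the path, labeled $x$, the set $A_1$ has density at least $2^{-(t+1)U}$ below the child not taken. All of those leaves take the value $\tau(r(x))$ at $r(x)$ and the opposite value at $x$. Hence $(x,r(x))$ or $(r(x),x)$ is allowed.

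By the minimax theorem there is a distribution on allowed pairs which each $g\in\mcf$ separates with probability at most $\eta$. Start at the root with all leaves. Draw a pair from this distribution, move to a position witnessing that it is allowed, and repeat $S$ times. Any leaf of the last position witnesses (a).
\end{proof}

Next we reweight $\pi_0$ so that, at every time, each future point approximates a virtual point. The virtual point is the prediction of Littlestone's algorithm \cite{Lit} in the dual class.

\begin{claim} \label{c:types}
Let $K=\delta^{-2LS^2}$. There are a probability measure $\pi\le K\pi_0$ and virtual points $c^i_{s,t}$ determined by $\rho|s$, for $i\in\{0,1\}$, $1\le t\le S$ and $0\le s\le t$, such that under $\pi$:
\begin{enumerate}[label=(\alph*)]
\item given $\rho|s$, the point $x^i_t$ approximates $c^i_{s,t}$; in particular $c^i_{t,t}=x^i_t$;
\item for fixed $\rho,i,t$, there are at most $L$ times $s$ with $c^i_{s,t}\ne c^i_{s-1,t}$;
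\item for $s<t$, the probability that $c^0_{s,t}\ne c^1_{s,t}$ is at most $2K\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
For a subset $A$ of the support of $\pi_0$ and $\rho\in A$, let $V^i_{s,t}$ be the set of values of $x^i_t$ on the members of $A$ extending $\rho|s$. Give $\rho$ the weight
\[ \pi_0(\rho)\prod_{i}\ \prod_{0\le s<t\le S}\delta^{\rk(V^i_{s,t})}. \]
Choose $A$ of maximum total weight, and let $\pi$ be the normalized weight. The total is at least $1/K$, so $\pi\le K\pi_0$.

Call $c$ \emph{generic} for a nonempty $V\subseteq X$ if $\rk\{x\in V:g(x)\ne g(c)\}<\rk(V)$ for every $g\in\mcf$. Such a $c$ exists. We check that, given $\rho|s$, the point $x^i_t$ approximates every $c$ generic for $V^i_{s,t}$. This is clear for $s=t$. For $s<t$, suppose that $g(x^i_t)\ne g(c)$ has conditional probability $>\delta$. Delete from $A$ the extensions of $\rho|s$ on which this event fails. No remaining weight decreases, and the weights of the remaining extensions are multiplied by at least $1/\delta$. This contradicts maximality.

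As $\delta<1/2$, the generic point of $V^i_{s,t}$ is therefore unique. Call it $c^i_{s,t}$; then (a) holds. If $V^i_{s,t}\subseteq V^i_{s-1,t}$ have the same rank, then $c^i_{s-1,t}$ is generic for both, which gives (b). For (c), choose $g$ as a function of $\rho|s$ so that it separates $c^0_{s,t}$ from $c^1_{s,t}$ whenever they differ. In that case it separates $x^0_t$ from $x^1_t$ with conditional probability at least $1/2$. But the latter event has $\pi_0$-probability at most $\eta$, so $\pi$-probability at most $K\eta$.
\end{proof}

From now on $S=2^M$ with $M\ge\ell$, $\rho$ has law $\pi$, and $s_0$ is uniform in $\{0,\dots,S-1\}$ and independent of $\rho$. For $0\le j\le M$ let $I_j=[a_j,b_j]$, where $a_j=2^j\lfloor s_0/2^j\rfloor$ and $b_j=a_j+2^j$. For each \emph{scale} $j\in\{1,\dots,M\}$ put
\[ p^i_j=x^i_{b_j},\qquad q^i_j=c^i_{s_0,b_j}. \]
Let $D^i(h)$ be the set of scales $j$ with $h(p^i_j)\ne h(q^i_j)$. The next claim says that these sets are all sparse once $M/\ell$ is large. It applies the martingale law twice, once along $\rho$ and once along the binary digits of $s_0$.

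\begin{claim} \label{c:sparse}
For $i\in\{0,1\}$, $\Ex\max_{h\in\mch}|D^i(h)|\le 8R+9\delta M$, with $R$ as in Fact \textup{\ref{f:lln}}.
\end{claim}

\begin{proof}
Omit the superscript $i$. The interval $I_j$ has two halves, $I_{j-1}$ and $I'_{j-1}$. To a half $[a,b]$ attach the pair $(c_{a,b_j},c_{b,b_j})$. Let $\Delta_j(h)$ and $\Delta_j'(h)$ indicate that $h$ separates the pair attached to $I_{j-1}$ and to $I'_{j-1}$ respectively. By Claim \ref{c:virtual}, Fact \ref{f:lln} applies to $\mch$ on $X^+$.

First fix $s_0$. The intervals $I'_{j-1}$ have disjoint interiors; list them from left to right. If $I'_{j-1}=[a,b]$, its pair is determined by $\rho|b$, and \ref{c:types}(a) at times $a$ and $b$ gives $\Ex[\Delta'_j(h)\mid\rho|a]\le\delta/(1-\delta)\le2\delta$. So $\Ex\max_h\sum_j\Delta_j'(h)\le R+2\delta M$.

Next fix $\rho$, and reveal $I_{M-1},\dots,I_0$ in this order. Given $I_j$, the interval $I_{j-1}$ is a uniformly random half, so $\Delta_j-\Delta_j'=2(\Delta_j-\Ex[\Delta_j\mid I_j])$. Hence $\Ex\max_h\sum_j(\Delta_j(h)-\Delta_j'(h))\le2R$. If $h$ separates $c_{a_j,b_j}$ from $p_j$ then $\Delta_j(h)+\Delta_j'(h)\ge1$. Therefore
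\[ \Ex\max_h|\{j:h(c_{a_j,b_j})\ne h(p_j)\}|\le 4R+4\delta M. \]

Finally, choose $h^*$ maximizing $|\{j:h(c_{a_j,b_j})\ne h(q_j)\}|$ as a function of $s_0$ and $\rho|s_0$. By \ref{c:types}(a), $\Pr[h^*(p_j)\ne h^*(q_j)]\le\delta$ for each $j$. So this second maximum has expectation at most $4R+5\delta M$. Add the two bounds.
\end{proof}

Sparse sets of bounded VC dimension cover few $n$-tuples. This is Matou\v sek's fractional Helly argument \cite{Mat04}.

\begin{claim} \label{c:helly}
Fix $\rho,s_0,i$ and let $\theta=\max_{h\in\mch}|D^i(h)|/M$. The probability $\alpha$ that $n$ independent uniform scales lie in a common set $D^i(h)$, with $h\in\mch$, is $O_d(\theta)$.
\end{claim}

\begin{proof}
We may assume $0<\theta\le1/(2n)$. Draw $u=\lfloor1/\theta\rfloor$ scales. For any given $n$ of the draws, with probability at least $\alpha(1-\theta)^u\ge\alpha/4$ some $D^i(h)$ contains these draws and no others. The sets $D^i(h)$ have at most $(2u+1)^d$ traces on the draws. So $\alpha\binom u{d+1}\le4(2u+1)^d$, and $\alpha=O_d(1/u)$.
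\end{proof}

We can now put the claims together.

\begin{proof}[Proof of Theorem \ref{t:exp}]
By Ramsey's theorem choose an even $N'=N'(d)$ so that every coloring of the $n$-subsets of an $(N'/2)$-set with $2^n$ colors has a homogeneous set of size $N$. Suppose $\ldim(\mcf)\ge S^2U$, for parameters chosen below. Draw $\rho$ and $s_0$ as above, and independently draw $N'$ uniform scales.

For each $i$ and each $n$ of the draws, list the corresponding points $p^i_j$ in order of scale, and record the lexicographically first pattern which $\mcf$ omits on them. Call this record the \emph{table} of $\rho$, given $s_0$ and the scales. There are $O_d(1)$ possible tables. Consider the following events.
\begin{enumerate}[label=(\roman*)]
\item The drawn scales are distinct, and for drawn $j<j'$ we have $b_j<b_{j'}$ and $c^i_{b_j,b_{j'}}=q^i_{j'}$ for both $i$.
\item $q^0_j=q^1_j$ for each drawn $j$.
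\item No $D^i(h)$ with $h\in\mch$ contains $n$ of the draws.
\item For $s=s_0$, and for $s=b_j$ with $j$ drawn, the probability that $\rho'\sim\pi$ has the same table as $\rho$, given $\rho'|s=\rho|s$, exceeds $n\delta$.
\end{enumerate}
For (i), fix $j<j'$, $\rho$ and $I_{j'}$. Then $I_j$ is uniform among $2^{j'-j}$ subintervals. The condition can fail only if $I_j$ is the last of these, or $(a_j,b_j]$ contains one of the at most $2L$ times from \ref{c:types}(b). This has probability at most $(2L+1)2^{j-j'}$. Averaging over the scales, (i) fails with probability $O_d((\log L)/M)=O_d(\ell/M)$. By \ref{c:types}(c), (ii) fails with probability at most $2N'K\eta$. By Claims \ref{c:sparse} and \ref{c:helly}, (iii) fails with probability $O_d(R/M+\delta)$. For each $s$, the tables of conditional probability at most $n\delta$ have total probability $O_d(\delta)$, so (iv) fails with probability $O_d(\delta)$.

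Take $\delta=2^{-\ell}/C$ and $M=C\ell$ for a large integer $C=C(d)$, and $\eta=1/(10N'K)$. Then each event fails with probability at most $1/5$. Also $\log(1/\eta)=O_d(LS^2\ell)$, so $S^2U=2^{O_d(\ell)}$. It remains to derive a contradiction from an outcome in which all four events hold.

Write $q_j=q^0_j=q^1_j$ for drawn $j$, and take $f$ from \ref{c:twins}(a). For each drawn $j$ there is an $i$ with $f(p^i_j)=i\ne f(q_j)$. Keep $N'/2$ scales with the same $i$. Complementing all functions if necessary, we may assume that $f$ is $1$ on these $p^i_j$ and $0$ on these $q_j$. Among these scales choose $N$ whose $n$-subsets all have the same entry $\sigma$ in the table for $i$. By (iii), Claim \ref{c:core} applies to $\sigma$. It gives $g\in\mcf$, scales $j_1<\dots<j_n$ and a number $a$.

Let $s=b_{j_a}$, or $s=s_0$ if $a=0$, and draw $\rho'\sim\pi$ conditioned on $\rho'|s=\rho|s$. The points of $\rho'$ at the scales $j_1,\dots,j_a$ are those of $\rho$. By (i) and \ref{c:types}(a), with probability at least $1-n\delta$ the function $g$ takes the value $g(q_{j_u})$ at the point $x^i_{b_{j_u}}$ of $\rho'$, for all $u>a$. By (iv), some such $\rho'$ has the same table as $\rho$. Then $g$ realizes $\sigma$ on $n$ points where the table says it is omitted, a contradiction.
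\end{proof}

\section{Conclusions for Littlestone classes}

Here is the resulting picture. Let $\Lambda$ be the supremum of $\ldim(\mch_\infty(\eps))$, and $\Lambda'$ that of $\thr(\mch_\infty(\eps))$, over all classes with $\vc(\mch)\le d$ and $\ldim(\mch)\le\ell$.

\begin{theorem} \label{t:summary}
There are absolute constants $c,C>0$ such that for $1\le d\le\ell$:
\begin{enumerate}[label=(\alph*)]
\item if $\eps\le1/(12d)$, then $\ell\le\Lambda\le C\ell$;
\item if $\eps\le1/(d+4)$, then $\Lambda\le2^{O_d(\ell)}$;
\item if $\eps\le1/(d+1)$, then $\Lambda,\Lambda'\le2^{2^{C\ell}}$;
\item if $d\ge170$, $\ell\ge Cd$ and $\eps\ge0.9/d$, then $\Lambda\ge2^{c\ell/d}$ and $\Lambda'\ge2^{2^{c\ell/d}}$;
\item if $\eps>1/(d+1)$, then $\Lambda=\Lambda'=\infty$.
\end{enumerate}
Thus for fixed $d\ge170$ and $\eps\ge0.9/d$, we have $\Lambda=2^{\Theta_d(\ell)}$ when $\eps\le1/(d+4)$, and $\Lambda'=2^{2^{\Theta_d(\ell)}}$ when $\eps\le1/(d+1)$.
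\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{t:linear}, with the lower bound given by a chain of $2^\ell$ sets. Part (b) is Theorem \ref{t:exp}, and (c) is Corollary \ref{c:range}. For (d), use Example \ref{ex:exp} with $r=\lfloor(d-3)/6\rfloor$, so that $7r\ge7(d-8)/6>d/0.9$, and with $T$ as large as the bound $\ell$ allows. Part (e) is the example of the $d$-element subsets of $\mathbb N$ in \cite{MMM}.
\end{proof}

\section{$\eps$-saturation for stable graphs}

We recall the construction of \cite{MMM}, for $\eps<1/4$. Graphs may have loops, $E(u,v)\in\{0,1\}$ denotes adjacency, and the dimensions of a graph are those of its class of neighborhoods. A finitely supported probability measure $A$ on the vertices is \emph{good} if for each vertex $v$, the function $E(\cdot,v)$ takes one value $\trv(A,v)$ outside $A$-measure at most $\eps$. It is \emph{excellent} if also, for each good $B$, the function $\trv(B,\cdot)$ takes one value $\trv(A,B)$ outside $A$-measure at most $\eps$. On excellent measures $\trv$ is symmetric. Put $G_0=G$. The graph $G_{m+1}$ adds to $G_m$ vertices $w$ representing the excellent measures $A_w$ of $G_m$, with edges given by $\trv$. The union is $G_\infty(\eps)$.

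Writing $V_m$ for the vertex set of $G_m$, the definition gives
\begin{equation} \label{e:graph}
A_w\{a:E(a,x)\ne E(w,x)\}\le\eps\qquad\text{for } w\in V_{m+1}\setminus V_m,\ x\in V_{m+1}.
\end{equation}

\begin{theorem} \label{t:graph}
If $\vc(G)\le d$, $\ldim(G)\le\ell$ and $\eps\le1/(30C_0d)$, then $\vc(G_\infty(\eps))\le C_0d$ and $\ldim(G_\infty(\eps))\le C_0^2\ell$. In particular $G_\infty(\eps)$ is stable.
\end{theorem}

The difficulty is that the domain grows, and \eqref{e:graph} says nothing about vertices $x$ added later. We show that it persists with $2\eps$ in place of $\eps$.

\begin{proof}
Let $[A,B]$ be the class of neighborhoods of vertices in $A$, restricted to $B$. Put $D=C_0d$ and $k=12D+1$, so $2\eps k<1$. We prove by induction on $n$ that $[V_n,V_n]$ has VC dimension at most $D$ and Littlestone dimension at most $C_0^2\ell$. This is clear for $n=0$, so let $n>0$. By \eqref{e:graph} and Fact \ref{f:real},
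\begin{equation} \label{e:rows}
[V_n,V_{m+1}]\subseteq[V_m,V_{m+1}]\real{k}\qquad\text{for } m<n.
\end{equation}

Let $m<n$, $w\in V_{m+1}\setminus V_m$ and $x\in V_n$. Let $B\subseteq V_m$ be the set of $a$ with $E(a,x)\ne E(w,x)$, and suppose $A_w(B)>0$. Let $W$ be the set of $u\in V_m$ with $E(u,w)=E(x,w)$. The class $[W,V_m]$ has VC dimension at most $D$ by induction, and the neighborhood of $x$ is $12D$-realizable in it by \eqref{e:rows}. By Claim \ref{c:net}, some $u\in W$ agrees with $x$ on more than half of the $A_w$-measure of $B$. At each such point $a$ we have $E(a,u)\ne E(w,u)$. So \eqref{e:graph} gives $A_w(B)<2\eps$.

Thus on the domain $V_n$ every new neighborhood is a $2\eps$-majority of earlier ones, and so $[V_n,V_n]\subseteq[V_0,V_n]\real{k}$. Now $[V_0,V_n]$ is the dual of $[V_n,V_0]$, which by \eqref{e:rows} is $12d$-realizable in the self-dual class $[V_0,V_0]$. By Theorem \ref{t:linear}, $[V_0,V_n]$ has VC dimension at most $D$ and Littlestone dimension at most $C_0\ell$. Applying Fact \ref{f:real} and Theorem \ref{t:linear} to this class completes the induction. Every finite configuration in $G_\infty(\eps)$ lies in some $G_n$.
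\end{proof}

\section{Examples}

\subsection{Exponential growth below the threshold}

The idea is to combine two kinds of modification of a binary word, each limited by its own forbidden pattern. The numbers of available modifications add, while the VC dimension depends only on the longer pattern.

\begin{example} \label{ex:exp}
For all $r\ge1$ and $T\ge2$ there is a class $\mch$ on $X=\{0,1\}^T$ with $\vc(\mch)\le6r+3$ and $\ldim(\mch)=O(r\log T)$, such that for every $\eps>1/(7r)$ the class $\mch_\infty(\eps)$ contains all the sets $\{x:x<z\}$, $z\in X$, of the lexicographic order. Hence $\ldim(\mch_\infty(\eps))\ge T$ and $\thr(\mch_\infty(\eps))\ge2^T$.
\end{example}

A \emph{run} of a binary word is a maximal block of consecutive ones. An \emph{end} is a position which is first or last in a run, so a run of length one has a single end. Deleting a letter cannot increase the number of runs or of ends.

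For $z,w\in\{0,1\}^T$ let $g_{z,w}(x)=w_t$, where $t$ is the first position at which $x$ differs from $z$, and let $g_{z,w}(z)=0$. Then $g_{z,z}$ is the set $\{x:x<z\}$. Call $w$ \emph{admissible} for $z$ if for every $t$:
\begin{enumerate}[label=(A\arabic*)]
\item if $z_t=1$ and $w_t=0$, the word $w_1\cdots w_{t-1}$ has at most $4r$ ends;
\item if $z_t=0$ and $w_t=1$, the word $w_1\cdots w_{t-1}$ has at most $3r$ runs.
\end{enumerate}
Let $\mch$ consist of the $g_{z,w}$ with $w$ admissible for $z$ and having at most $4r$ runs. Since $z$ is admissible for itself, the example follows from the next three claims.

\begin{claim}
If $\eps>1/(7r)$ and $w$ is admissible for $z$, then $g_{z,w}\in\mch_\infty(\eps)$.
\end{claim}

\begin{proof}
Use induction on the number of runs of $w$, and then on its number of ones. We may assume that there are more than $4r$ runs. We give $7r$ admissible modifications of $w$.

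For $1\le j\le4r$, change the $j$-th end to $0$. The prefix before that position has at most $j$ ends, and no prefix gains a run or an end. So the result is admissible.

For $1\le j\le3r$, change all the zeros between the $j$-th and $(j+1)$-st runs to ones. The prefix before each changed position then has $j$ runs, and no prefix gains a run. A prefix can gain an end only if it stops at a changed position. In that case the next letter is $1$, and (A1) does not apply. So again the result is admissible.

All these words come earlier in the induction, and they differ from $w$ on pairwise disjoint sets of positions. The uniform vote of the corresponding functions therefore represents $g_{z,w}$ with dissent at most $1/(7r)$.
\end{proof}

\begin{claim}
$\vc(\mch)\le6r+3$.
\end{claim}

\begin{proof}
Suppose $Y$ is shattered and $|Y|=6r+4$. Choose distinct $y,y'\in Y$ whose common prefix $u$ is as long as possible. No other $x\in Y$ extends $u$; let $t(x)$ be the first position where $x$ differs from $u$. If $g_{z,w}$ separates $y$ from $y'$, then $z$ extends $u$, and so $g_{z,w}(x)=w_{t(x)}$ for the other $6r+2$ points $x$. These points must be shattered by such functions, so the positions $t(x)$ are distinct.

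Order these points by position, and let $t$ be the last position. Note that $z_t=u_t$. If $u_t=1$, the pattern $(110)^{2r}10$ is omitted by (A1), since $(110)^{2r}1$ has $4r+1$ ends. If $u_t=0$, the pattern $(10)^{3r}11$ is omitted by (A2), since $(10)^{3r}1$ has $3r+1$ runs. Both patterns have length $6r+2$, a contradiction.
\end{proof}

\begin{claim}
$\ldim(\mch)=O(r\log T)$.
\end{claim}

\begin{proof}
Fix $w$ with at most $4r$ runs, and put $w_{T+1}=0$. Let $t_0=1$, and let $t_1<\dots<t_m$ be the positions $t\ge2$ with $w_t\ne w_{t-1}$, so $m\le8r$. The class $\{g_{z,w}:z\in X\}$ can be learned online with at most $m$ mistakes, as follows. Suppose the learner knows the prefix of $z$ before position $t_j$. If $x$ does not extend this prefix, its label is determined. Otherwise the learner predicts $w_{t_j}$. A mistake shows that $j<m$ and that $x$ agrees with $z$ before position $t_{j+1}$, which reveals the next prefix. So this class has Littlestone dimension at most $8r$.

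There are at most $(T+2)^{8r}$ such words $w$. By \ref{f:standard}(d), the height $H$ of a tree shattered by $\mch$ satisfies $2^H\le(T+2)^{8r}\binom H{\le8r}$, whence $H=O(r\log T)$.
\end{proof}

\subsection{The order $1/d$ is necessary for graphs}

The counterexample of \cite{MMM} for classes also works for graphs, once excellence is checked.

\begin{example} \label{ex:graph}
Let $G$ be the bipartite membership graph between $\mathbb N$ and its subsets of size at most $d$. It is stable, with $\vc(G)=d$. If $1/(d+1)<\eps<1/4$, then $\vc(G_\infty(\eps))=\infty$.
\end{example}

\begin{proof}
Call a function of finite sets $S\subseteq\mathbb N$ \emph{simple} if it is identically zero or is the indicator of $i\in S$ for some $i$. We show by induction that $G_m$ has a vertex $v_S$ for each $S$ with $|S|\le d+m$, whose neighbors in $\mathbb N$ are the elements of $S$, and such that $S\mapsto E(x,v_S)$ is simple for every $x\in V_m$. This is clear for $m=0$.

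Assume it for $m$, and let $B$ be good in $G_m$. The $B$-measure of the neighborhood of $v_S$ has the form $\sum_{i\in S}\beta_i$, and never lies in $(\eps,1-\eps)$. Either some $\beta_i\ge1-\eps$, or adding one element at a time shows that all these sums are at most $\eps$. So $S\mapsto\trv(B,v_S)$ is simple.

Let $|S|=d+m+1$. A simple function takes its value at $S$ on all but at most one of the sets $S\setminus\{i\}$, $i\in S$. As $1/|S|<\eps$, the uniform measure on the vertices $v_{S\setminus\{i\}}$ is excellent. The vertices $v_S$ representing these measures have the required properties in $G_{m+1}$.
\end{proof}

\section{Open questions}

Theorem \ref{t:summary} leaves the order of growth of $\Lambda$ undetermined in two ranges, and does not determine how the exponent in part (b) depends on $d$.

\begin{qst}
Is $\Lambda\le2^{O_d(\ell)}$ also for $1/(d+4)<\eps\le1/(d+1)$?
\end{qst}

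\begin{qst}
Where between $1/(12d)$ and $0.9/d$ does linear growth end?
\end{qst}

For graphs, Theorem \ref{t:graph} and Example \ref{ex:graph} locate the threshold only up to a constant factor.

\begin{qst}
Is $G_\infty(\eps)$ stable whenever $G$ is stable and $\eps<\min\{1/4,\,1/(\vc(G)+1)\}$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{ABMS} N. Alon, A. Beimel, S. Moran and U. Stemmer, \emph{Closure properties for private classification and online prediction}, COLT 2020; arXiv:2003.04509.

\bibitem{BPS} S. Ben-David, D. P\'al and S. Shalev-Shwartz, \emph{Agnostic online learning}, COLT 2009.

\bibitem{CW} B. Chazelle and E. Welzl, \emph{Quasi-optimal range searching in spaces of finite VC-dimension}, Discrete Comput. Geom. 4 (1989), 467--489.

\bibitem{GGKM} B. Ghazi, N. Golowich, R. Kumar and P. Manurangsi, \emph{Near-tight closure bounds for Littlestone and threshold dimensions}, ALT 2021; arXiv:2007.03668.

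\bibitem{HL} P. Hatami and C. Lalov, \emph{Littlestone dimension and its dual}, arXiv:2611.26721 (2026).

\bibitem{Hau} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A 69 (1995), 217--232.

\bibitem{Lit} N. Littlestone, \emph{Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm}, Machine Learning 2 (1988), 285--318.

\bibitem{MMM} M. Malliaris, O. Medrano Mart\'in del Campo and S. Moran, \emph{$\eps$-Saturation for stable graphs and Littlestone classes}, arXiv:2508.21807 (2025).

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Regularity lemmas for stable graphs}, Trans. Amer. Math. Soc. 366 (2014), 1551--1585.

\bibitem{Mat02} J. Matou\v sek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Mat04} J. Matou\v sek, \emph{Bounded VC-dimension implies a fractional Helly theorem}, Discrete Comput. Geom. 31 (2004), 251--255.

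\bibitem{RST} A. Rakhlin, K. Sridharan and A. Tewari, \emph{Sequential complexities and uniform martingale laws of large numbers}, Probab. Theory Related Fields 161 (2015), 111--153.

\end{thebibliography}

\end{document}
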